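\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\GP}{\mathcal{GP}_{P}(\cA)}
\newcommand{\GI}{\mathcal{GI}_{I}(\cA)}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Setting}[equation]{Setting}

\title{Short proofs for relative Nakayama functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

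\begin{document}

\begin{abstract}
Kvamme proved that an endofunctor with a relative Nakayama functor is
Iwanaga-Gorenstein precisely when one of its two global Gorenstein dimensions
is finite, and that four homological dimensions then agree. We give a short
proof in the same generality. Its main step is the vanishing of a single chain
map for degree reasons, and it has no case distinctions. We also shorten the
proof of his characterization of Nakayama functors by ambidextrous adjunctions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
For a finite-dimensional algebra $\Lambda$ with linear dual $D(\Lambda)$, the
Nakayama functor $\nu=D(\Lambda)\otimes_\Lambda-$ has the right adjoint
$\nu^-=\operatorname{Hom}_\Lambda(D(\Lambda),-)$. The derived functors of $\nu$
and $\nu^-$ measure the projective dimensions of $D(\Lambda)$ on the two sides.
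When both dimensions are finite, $\Lambda$ is called Iwanaga-Gorenstein, and a
theorem of Zaks \cite{Zak69} says that they are equal. Kvamme \cite{Kva20}
carried this picture over to abelian categories which need not have any nonzero
projective or injective objects. This paper gives simpler proofs of his two
principal results. The first one concerns the following notion.

\begin{Definition}[{\cite[Definition 3.2.1]{Kva20}}]\label{def:pair}
Suppose $\cA$ is abelian and $f^*\colon\cA\to\cB$ is faithful with left adjoint
$f_!$. A functor $\nu\colon\cA\to\cA$ is a \emphbf{Nakayama functor} relative to
$f_!\dashv f^*$ if it has a right adjoint $\nu^-$ and
\begin{enumerate}
\item $f^*\dashv\nu f_!$;
\item the unit $\lambda\colon 1\to\nu^-\nu$ is invertible at every object
$f_!X$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[Theorem \ref{thm:ambi}; {\cite[Theorem 3.3.5]{Kva20}}]
\label{intro:ambi}
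The Eilenberg-Moore adjunction of a monad $\sfT$ on an abelian category admits a
Nakayama functor if and only if $\sfS\dashv\sfT\dashv\sfS$ for some comonad
$\sfS$.
\end{Theorem}

The proof in \cite{Kva20} constructs a further left adjoint of $f_!$, compares
the resulting comonad with $\sfS$, and translates between morphisms of comonads
and functors of Kleisli categories. We replace these steps by a short
calculation, due to Kleiner \cite{Kle90}, which reads $\sfS\dashv\sfT$ directly
as an isomorphism of Kleisli categories. The extension of that isomorphism by
cokernels and kernels follows \cite[Proposition 3.3.1]{Kva20}.

The second result is our main concern. It is formulated for an endofunctor $P$,
the model being $P=f_!f^*$.

\begin{Definition}[{\cite[Definition 3.2.3]{Kva20}}]\label{def:endo}
Suppose $P\colon\cA\to\cA$ is \emphbf{generating}, that is, every object is a
quotient of some $PA$. A functor $\nu\colon\cA\to\cA$ is a
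\emphbf{Nakayama functor} relative to $P$ if it has a right adjoint $\nu^-$ and
\begin{enumerate}
\item $P\dashv I$, where $I:=\nu P$;
\item the unit $\lambda\colon 1\to\nu^-\nu$ is invertible at every object $PA$.
\end{enumerate}
\end{Definition}

These data determine subcategories $\GP$ and $\GI$ of Gorenstein $P$-projective
and Gorenstein $I$-injective objects, see Definition \ref{def:GP}. One calls $P$
\emphbf{Iwanaga-Gorenstein} if $L_i\nu=0$ and $R^i\nu^-=0$ for all large $i$.

\begin{Theorem}[Theorem \ref{thm:main}; {\cite[Theorem 4.2.6]{Kva20}}]
\label{intro:main}
For a generating functor $P$ with Nakayama functor $\nu$, these conditions are
equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ is Iwanaga-Gorenstein;
\item $\dim_{\GP}(\cA)<\infty$;
\item $\dim_{\GI}(\cA)<\infty$.
\end{enumerate}
When they hold, both dimensions are equal to the least $s\geq0$ with $L_i\nu=0$
for all $i>s$, and also to the least $t\geq0$ with $R^i\nu^-=0$ for all $i>t$.
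\end{Theorem}

The difficulty is to get from a bound on the projective side to a bound on the
injective side. In \cite{Kva20} this is done by building a left adjoint of the
syzygy functor from conjugate transformations, identifying second syzygies with
values of $\nu^-$, and using a triangle identity to split off an $n$th syzygy.
That argument requires $n\geq2$, and two further arguments treat $n=1$ and
$n=0$.

Proposition \ref{prop:key} replaces all of this. If $\dim_{\GP}(\cA)\leq n$, then
the complex computing $R\nu^-(A)$ maps to a complex of Gorenstein $P$-projective
objects in degrees $i-n,\dots,i$, by a chain map which is monic on $H^i$.
Applying $\nu$ turns the source into a coresolution of $A$. For $i>n$ the target
lies in positive degrees, so the map becomes zero in the derived category. Since
$R\nu^-$ recovers the original map, we get $R^i\nu^-(A)=0$.

Several of the ideas have earlier sources. The degree count is modelled on the
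amplitude estimates for derived equivalences in tilting theory, see
\cite[Section 1]{Sto14} and \cite[Section 2]{PS21}, although we do not have to
construct an equivalence. The categories $\GP$ and $\GI$ are analogues of
Foxby's Auslander and Bass classes, see \cite{HW07} and the treatment by adjoint
functors in \cite{CH17}. For semidualizing bimodules, counterparts of Theorem
\ref{intro:main} are due to Tang and Huang \cite{TH15} and Huang
\cite[Theorem 1.3]{Hua26}. The categorical theorem behind the latter assumes
enough projectives and injectives and exact sums and products, so it does not
apply here. The preparatory statements in Subsection \ref{sub:GP} are from
\cite{Kva20}. We prove them as well, so that no result of that paper is assumed.

Section \ref{sec:background} lists the standard facts that we quote. Theorems
\ref{intro:ambi} and \ref{intro:main} are proved in Sections \ref{sec:ambi} and
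\ref{sec:Gor}, which can be read independently of each other.

\subsection{Conventions}
The letters $\cA$ and $\cB$ stand for abelian categories. Functors, including
monads and comonads, are additive, and subcategories are full. Complexes are
graded cohomologically, and a functor is applied to a complex term by term.

\section{Background}\label{sec:background}

\subsection{Monads and comonads}\label{sub:monads}
Let $\sfT=(T,\eta,\mu)$ be a monad and $\sfS=(S,\epsilon,\Delta)$ a comonad on
$\cB$. The notation $\sfS\dashv\sfT$, respectively $\sfT\dashv\sfS$, means that
there is an adjunction $S\dashv T$, respectively $T\dashv S$, under which
$\epsilon$ is conjugate to $\eta$ and $\Delta$ is conjugate to $\mu$. Written
out, $\sfS\dashv\sfT$ asks for a natural isomorphism
$\phi\colon\cB(SX,Y)\to\cB(X,TY)$ with
\begin{align}
\phi(a\circ\epsilon_X)&=\eta_Y\circ a
 &&\text{for all }a\colon X\to Y,\label{eq:unit}\\
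\phi(h\circ\Delta_X)&=\mu_Z\circ\phi(\phi(h))
 &&\text{for all }h\colon SSX\to Z.\label{eq:mult}
\end{align}

The \emphbf{Kleisli categories} $\cB_{\sfT}$ and $\cB_{\sfS}$ have the same
objects as $\cB$. Their morphisms $X\to Y$ and their compositions are
\[
\cB(X,TY),\quad g'*g=\mu\circ Tg'\circ g
\qquad\text{and}\qquad
\cB(SX,Y),\quad g'*g=g'\circ Sg\circ\Delta.
\]
They receive functors from $\cB$, given by $a\mapsto\eta\circ a$ and
$a\mapsto a\circ\epsilon$. For $F\colon\cB\to\cA$, let $\im F$ be the category
with the objects of $\cB$ and with morphism groups $\cA(FX,FY)$. If $\sfT$ and
$\sfS$ are induced by adjunctions $f_!\dashv f^*\dashv f_*$, then the adjunction
isomorphisms identify $\cB_{\sfT}$ with $\im f_!$ and $\cB_{\sfS}$ with
$\im f_*$, compatibly with the functors from $\cB$
\cite[Proposition 4.2.1]{Bor94}.

Now let $f^*\colon\cB^{\sfT}\to\cB$ be the forgetful functor of the
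Eilenberg-Moore category, with left adjoint $f_!$ and counit $\beta$. The
functor $f^*$ is faithful and reflects isomorphisms. We use three classical
facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $T$ is exact, then $\cB^{\sfT}$ is abelian
\cite[Proposition 5.3]{EM65}.
\item\label{M2} If $f^*$ has a right adjoint, then the induced comonad on $\cB$
is right adjoint to $\sfT$. If $\sfT\dashv\sfS$, then there is an isomorphism
$\cB^{\sfT}\cong\cB^{\sfS}$ commuting with the forgetful functors. See
\cite{EM65} or \cite[Theorems 2.14 and 2.15]{Lau06}.
\item\label{M3} For $A\in\cB^{\sfT}$, the counit $\beta_A$ is a cokernel of
\[
d_A:=f_!f^*(\beta_A)-\beta_{f_!f^*A}\colon f_!f^*f_!f^*A\to f_!f^*A,
\]
and the dual statement holds for comonads \cite[Lemma 4.3.3]{Bor94}.
\end{enumerate}

\subsection{Resolutions and derived functors}\label{sub:derived}
A subcategory $\cX\subset\cA$ is \emphbf{generating} if every object is a
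quotient of an object of $\cX$. It is \emphbf{resolving} if in addition it is
closed under summands, extensions and kernels of epimorphisms. We write
$\dim_{\cX}(A)$ for the minimal length of a resolution of $A$ by objects of
$\cX$, and $\dim_{\cX}(\cA)$ for the supremum over all $A$. The dual terms are
\emphbf{cogenerating} and \emphbf{coresolving}, and for coresolving
subcategories the same symbols refer to coresolutions. The next lemma goes back
to Auslander and Bridger.

\begin{Lemma}[{\cite[Proposition 2.3]{Sto14}}]\label{lem:syzygy}
Let $\cX$ be resolving and $\dim_{\cX}(A)\leq n$. Then the $n$th syzygy in any
resolution of $A$ by objects of $\cX$ belongs to $\cX$.
\end{Lemma}

Let $F\colon\cA\to\cB$ be left exact. A cogenerating subcategory $\cX$, closed
under finite sums, is \emphbf{adapted} to $F$ if $F$ preserves exactness of
bounded below complexes with terms in $\cX$. In that case the derived functor
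$RF\colon D^+(\cA)\to D^+(\cB)$ exists, the $R^iF$ have the usual long exact
sequences, and the objects of $\cX$ are \emphbf{$F$-acyclic}, meaning that
$R^iF$ vanishes on them for $i>0$. Moreover, the natural morphism
\begin{equation}\label{eq:Leray}
F(Y)\to RF(Y)
\end{equation}
is invertible for every bounded below complex $Y$ of $F$-acyclic objects. The
dual statements hold for right exact functors. See \cite[Section III.6]{GM03}.

\section{Existence of Nakayama functors}\label{sec:ambi}

\subsection{Isomorphisms of Kleisli categories}

\begin{Lemma}[Kleiner \cite{Kle90}]\label{lem:Kleiner}
We have $\sfS\dashv\sfT$ if and only if there is an isomorphism
$\cB_{\sfS}\to\cB_{\sfT}$ commuting with the functors from $\cB$.
\end{Lemma}

\begin{proof}
Such an isomorphism is a family of isomorphisms
$\phi\colon\cB(SX,Y)\to\cB(X,TY)$ which satisfies \eqref{eq:unit} and preserves
$*$. It is natural in $X$ and $Y$, since it preserves composition with the
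morphisms coming from $\cB$. It therefore suffices to see that a natural $\phi$
preserves $*$ exactly when \eqref{eq:mult} holds. Given $g\colon SX\to Y$ and
$g'\colon SY\to Z$, put $h=g'\circ Sg$. Naturality gives
$\phi(\phi(h))=\phi(\phi(g')\circ g)=T\phi(g')\circ\phi(g)$. So \eqref{eq:mult}
for this $h$ is the equation $\phi(g'*g)=\phi(g')*\phi(g)$. Every $h$ occurs, as
we may take $g=1_{SX}$ and $g'=h$.
\end{proof}

\subsection{Ambidextrous adjunctions}

\begin{Theorem}\label{thm:ambi}
Let $\sfT$ be a monad on $\cB$, and let $f_!\dashv f^*$ be its Eilenberg-Moore
adjunction. A Nakayama functor relative to $f_!\dashv f^*$ exists if and only if
$\sfS\dashv\sfT\dashv\sfS$ for some comonad $\sfS$.
\end{Theorem}

\begin{proof}
Write $\cA=\cB^{\sfT}$. For any adjunction $\nu\dashv\nu^-$ on $\cA$, the map
\[
\nu\colon\cA(f_!Y,f_!X)\to\cA(\nu f_!Y,\nu f_!X)
\]
is identified by adjunction with $\cB(Y,f^*\lambda_{f_!X})$. Since $f^*$
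reflects isomorphisms, condition (2) of Definition \ref{def:pair} holds exactly
when $\nu$ is fully faithful on the objects $f_!X$.

Suppose $\nu$ is a Nakayama functor. Put $f_*=\nu f_!$, and let $\sfS$ be the
comonad of $f^*\dashv f_*$. Then $\sfT\dashv\sfS$ by \ref{M2}. By the first
paragraph $\nu$ gives an isomorphism $\im f_!\to\im f_*$ commuting with the
functors from $\cB$, so $\sfS\dashv\sfT$ by Lemma \ref{lem:Kleiner}.

Suppose instead that $\sfS\dashv\sfT\dashv\sfS$. Then $T$ is exact, so $\cA$ is
abelian by \ref{M1}. By \ref{M2} and \ref{M3}, the functor $f^*$ has a right
adjoint $f_*$ inducing $\sfS$, and each $B\in\cA$ is naturally the kernel of a
natural map $d^B\colon f_*f^*B\to f_*f^*f_*f^*B$. Lemma \ref{lem:Kleiner}
provides an isomorphism $E\colon\im f_!\to\im f_*$ with $Ef_!=f_*$. Define
endofunctors of $\cA$ by
\[
\nu A=\Coker E(d_A),\qquad \nu^-B=\Ker E^{-1}(d^B).
\]
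Then
\begin{align*}
\cA(A,\nu^-B)&\cong
 \{g\colon f_!f^*A\to f_!f^*B\mid g\circ d_A=0,\ E^{-1}(d^B)\circ g=0\},\\
\cA(\nu A,B)&\cong
 \{h\colon f_*f^*A\to f_*f^*B\mid h\circ E(d_A)=0,\ d^B\circ h=0\}.
\end{align*}
The functor $E$ maps the first group isomorphically onto the second. This is
natural in $A$ and $B$ because $Ef_!=f_*$. Hence $\nu\dashv\nu^-$.

For $A=f_!X$ the presentation in \ref{M3} splits:
\[
\beta_A\circ d_A=0,\qquad \beta_A\circ f_!\eta_X=1,\qquad
d_A\circ f_!T\eta_X=1-f_!\eta_X\circ\beta_A.
\]
These equations are preserved by $E$, so $E(\beta_A)$ is a cokernel of $E(d_A)$.
This gives isomorphisms $\nu f_!X\cong f_*X$. By naturality of $\beta$, they
carry $\nu(g)$ to $E(g)$ for every $g\colon f_!Y\to f_!X$. Thus
$\nu f_!\cong f_*$ is right adjoint to $f^*$, and $\nu$ is fully faithful on the
objects $f_!X$. By the first paragraph it is a Nakayama functor.
\end{proof}

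\section{Gorenstein homological algebra}\label{sec:Gor}

\begin{Setting}\label{setting}
In this section $P\colon\cA\to\cA$ is generating, $\nu$ is a Nakayama functor
relative to $P$, and $I=\nu P$. The unit and counit of $\nu\dashv\nu^-$ are
$\lambda$ and $\sigma$. The counit of $P\dashv I$ is $\pi\colon PI\to1$, and
$\Omega:=\Ker\pi$.
\end{Setting}

\subsection{Gorenstein objects}\label{sub:GP}
Summands of objects $PA$ are called \emphbf{$P$-projective}, and summands of
objects $IA$ are called \emphbf{$I$-injective}. Since $\lambda_P$ is invertible
and $\sigma_I\circ\nu(\lambda_P)=1$, also $\sigma_I$ is invertible. So the
adjunction $\nu\dashv\nu^-$ restricts to an equivalence between these two
classes.

\begin{Lemma}\label{lem:basic}
In Setting \ref{setting}:
\begin{enumerate}
\item\label{basic1} $\pi_A$ is an epimorphism, and every morphism from a
$P$-projective object to $A$ factors through it;
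\item\label{basic2} the unit $A\to IPA$ is a monomorphism;
\item\label{basic3} the $P$-projective objects are adapted to $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By adjunction every morphism $PA'\to A$ factors through $\pi_A$, and one of
these morphisms is epic. The factorization property passes to summands.

(2) A right adjoint is faithful if and only if the counit is epic, and dually.
So $I=\nu P$ is faithful by (1). Hence $P$ is faithful and the unit is monic.

(3) We use a functorial resolution, in the manner of Barr and Beck \cite{BB69}.
As $P\dashv I$, the functor $P$ is right exact and $I$ is left exact. Since
$I=\nu P$ and $P\cong\nu^-I$, both are exact. By the snake lemma so is $\Omega$.
Thus the resolution
\[
C(A):=(\cdots\to PI\Omega^2A\to PI\Omega A\to PIA)
\]
of $A$ has the property that the terms $II\Omega^jA$ of $\nu C(A)$ are exact in
$A$. Consequently the homology functors $\ell_j(A):=H^{-j}(\nu C(A))$ have long
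exact sequences, and $\ell_0\cong\nu$. If $A$ is $P$-projective, then $\pi_A$
splits by (1), so $\Omega A$ is again $P$-projective. Hence the resolution
$C(A)\to A$ splits and $\ell_j(A)=0$ for $j>0$.

Now take a bounded above exact complex of $P$-projective objects. By descending
induction, the $\ell_j$ with $j>0$ vanish on all its objects of cycles. So $\nu$
preserves its exactness.
\end{proof}

By part \eqref{basic2} and the isomorphisms $\lambda_P$ and $\sigma_I$, Setting
\ref{setting} is self-dual: passing to $\cA^{\mathrm{op}}$ interchanges $P$ with
$I$ and $\nu$ with $\nu^-$. In particular, the $I$-injective objects are adapted
to $\nu^-$, and both $L\nu$ and $R\nu^-$ exist. We put
\[
s=\inf\{m\geq0\mid L_i\nu=0\text{ for }i>m\},\qquad
t=\inf\{m\geq0\mid R^i\nu^-=0\text{ for }i>m\},
\]
with $\inf\emptyset=\infty$. Thus $P$ is Iwanaga-Gorenstein exactly when $s$ and
$t$ are finite.

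\begin{Definition}[{\cite[Definition 4.1.1]{Kva20}}]\label{def:GP}
An object is \emphbf{Gorenstein $P$-projective} if it is isomorphic to
$\Ker(Q^0\to Q^1)$ for a complex $Q$ of $P$-projective objects such that $Q$ and
$\nu Q$ are exact. \emphbf{Gorenstein $I$-injective} objects are defined in the
same way from complexes $J$ of $I$-injective objects such that $J$ and $\nu^-J$
are exact. These objects form the subcategories $\GP$ and $\GI$.
\end{Definition}

The next statement combines \cite[Proposition 4.1.3 and Theorem 4.2.2]{Kva20}.
The splicing used there for the first of these proves both.

\begin{Proposition}\label{prop:GP}
An object $G$ lies in $\GP$ if and only if
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $G$ is $\nu$-acyclic, and
\item\label{G2} $\nu G$ is $\nu^-$-acyclic and $\lambda_G$ is invertible.
\end{enumerate}
If $t<\infty$, then \ref{G1} alone is sufficient.
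\end{Proposition}

\begin{proof}
Let $G=\Ker(Q^0\to Q^1)$ with $Q$ as in Definition \ref{def:GP}. Then $Q^{<0}$
resolves $G$. Exactness of $\nu Q$ gives \ref{G1}, and it shows that
$\nu Q^{\geq0}$ is an $I$-injective coresolution of $\nu G$. Since $\lambda$
identifies $Q^{\geq0}$ with $\nu^-\nu Q^{\geq0}$, we get \ref{G2}.

Conversely, assume \ref{G1}. Choose a $P$-projective resolution $Q^{<0}\to G$
and an $I$-injective coresolution $\nu G\to J^{\geq0}$. Then
\[
J=(\cdots\to\nu Q^{-2}\to\nu Q^{-1}\to J^0\to J^1\to\cdots)
\]
is an exact complex of $I$-injective objects. The complex $\nu^-J$ has
$P$-projective terms, its negative part is isomorphic to $Q^{<0}$, and
$\nu\nu^-J\cong J$ is exact. So $G\in\GP$ provided that $\nu^-J$ is exact.

If \ref{G2} holds, then $\nu^-J$ is exact, being the splice of the resolution
$Q^{<0}\to G$ and the coresolution $\nu^-\nu G\to\nu^-J^{\geq0}$ along
$\lambda_G$. If $t<\infty$, then the cycles of $J$ satisfy
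$R^1\nu^-(Z^jJ)\cong R^{t+1}\nu^-(Z^{j-t}J)=0$ for all $j$, so again $\nu^-J$ is
exact.
\end{proof}

\begin{Corollary}\label{cor:resolving}
The subcategory $\GP$ is resolving and contains the $P$-projective objects.
Dually, $\GI$ is coresolving.
\end{Corollary}

\begin{proof}
Conditions \ref{G1} and \ref{G2} hold for $P$-projective objects and pass to
summands. Let $0\to A\to B\to G\to0$ be exact with $G\in\GP$. It stays exact
under $\nu$. It also stays exact under $\nu^-\nu$, because the epimorphism
$B\to G\cong\nu^-\nu G$ factors through $\nu^-\nu B\to\nu^-\nu G$. Hence
$\lambda_A$ is invertible if and only if $\lambda_B$ is, and the long exact
sequences give $L_i\nu(A)\cong L_i\nu(B)$ and
$R^i\nu^-(\nu A)\cong R^i\nu^-(\nu B)$ for $i>0$. So $A\in\GP$ if and only if
$B\in\GP$.
\end{proof}

\subsection{Comparison of the dimensions}

\begin{Proposition}\label{prop:key}
If $\dim_{\GP}(\cA)\leq n<\infty$, then $s\leq n$ and $t\leq n$.
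\end{Proposition}

\begin{proof}
The bound on $s$ follows from \ref{G1} by dimension shifting. To bound $t$, fix
$A\in\cA$ and $i>n$. Choose an $I$-injective coresolution $A\to J$ and put
$Q=\nu^-J$. Then $Q$ has $P$-projective terms, $\nu Q\cong J$, and
$R^i\nu^-(A)=H^i(Q)$ is a subobject of
\[
M:=\Coker(Q^{i-1}\to Q^i).
\]
Consider the truncated resolution
\[
X=(\Omega^nM\to PI\Omega^{n-1}M\to\cdots\to PIM)
\]
of $M$, placed in degrees $i-n,\dots,i$. For $n=0$ this means $M$ in degree $i$.
Its terms lie in $\GP$ by Corollary \ref{cor:resolving} and Lemma
\ref{lem:syzygy}.

The projection $v_0\colon Q^i\to M$ lifts to a chain map $u\colon Q\to X$ in the
usual way. Namely, given $v_j\colon Q^{i-j}\to\Omega^jM$ with $v_j\circ d=0$ and
$j<n$, lift it to $u^{i-j}\colon Q^{i-j}\to PI\Omega^jM$ by Lemma
\ref{lem:basic}\eqref{basic1}. Then $u^{i-j}\circ d$ factors through a map
$v_{j+1}$ to $\Omega^{j+1}M$, and $v_{j+1}\circ d=0$. End with $u^{i-n}=v_n$. By
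construction, $H^i(u)$ is the inclusion $H^i(Q)\to M$.

Since $i>n$, the complex $\nu X$ is zero in degree $0$. So the composite of the
quasi-isomorphism $A\to J\cong\nu Q$ with $\nu(u)$ is zero, and therefore
$\nu(u)=0$ in $D^+(\cA)$. On the other hand, $Q$ and $X$ are bounded below and
their terms satisfy \ref{G2}. By \eqref{eq:Leray} we have isomorphisms of arrows
\[
u\;\cong\;\nu^-\nu(u)\;\cong\;R\nu^-(\nu(u))=0
\]
in $D^+(\cA)$. The monomorphism $H^i(u)$ is thus zero, which means that
$R^i\nu^-(A)=0$.
\end{proof}

\begin{Theorem}\label{thm:main}
Put $p=\dim_{\GP}(\cA)$ and $q=\dim_{\GI}(\cA)$. Then $P$ is Iwanaga-Gorenstein
if and only if $p<\infty$, if and only if $q<\infty$. In that case $p=q=s=t$.
\end{Theorem}

\begin{proof}
Proposition \ref{prop:key} and its dual give $\max(s,t)\leq\min(p,q)$. So $P$ is
Iwanaga-Gorenstein as soon as $p$ or $q$ is finite.

Assume that $s$ and $t$ are finite. For every $A$, the object $\Omega^sA$ is
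$\nu$-acyclic by dimension shifting, so it lies in $\GP$ by Proposition
\ref{prop:GP}. Hence $p\leq s$, and dually $q\leq t$. Altogether
\[
p\leq s\leq q\leq t\leq p.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB69}
Michael Barr and Jon Beck.
\newblock Homology and standard constructions.
\newblock In {\em Seminar on Triples and Categorical Homology Theory}, pages
245--335. Springer, Berlin, 1969.

\bibitem{Bor94}
Francis Borceux.
\newblock {\em Handbook of categorical algebra 2}.
\newblock Cambridge University Press, Cambridge, 1994.

\bibitem{CH17}
Olgur Celikbas and Henrik Holm.
\newblock Equivalences from tilting theory and commutative algebra from the
adjoint functor point of view.
\newblock arXiv:1703.06685.

\bibitem{EM65}
Samuel Eilenberg and John~C. Moore.
\newblock Adjoint functors and triples.
\newblock {\em Illinois J. Math.}, 9:381--398, 1965.

\bibitem{GM03}
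Sergei~I. Gelfand and Yuri~I. Manin.
\newblock {\em Methods of homological algebra}.
\newblock Springer, Berlin, second edition, 2003.

\bibitem{HW07}
Henrik Holm and Diana White.
\newblock Foxby equivalence over associative rings.
\newblock {\em J. Math. Kyoto Univ.}, 47(4):781--808, 2007.

\bibitem{Hua26}
Zhaoyong Huang.
\newblock Generalized Gorenstein categories, 2026.
\newblock arXiv:2603.04856.

\bibitem{Kle90}
Mark Kleiner.
\newblock Adjoint monads and an isomorphism of the Kleisli categories.
\newblock {\em J. Algebra}, 133(1):79--82, 1990.

\bibitem{Kva20}
Sondre Kvamme.
\newblock A generalization of the Nakayama functor.
\newblock {\em Algebr. Represent. Theory}, 23, 2020.
\newblock arXiv:1611.01654.

\bibitem{Lau06}
Aaron~D. Lauda.
\newblock Frobenius algebras and ambidextrous adjunctions.
\newblock {\em Theory Appl. Categ.}, 16(4):84--122, 2006.

\bibitem{PS21}
Leonid Positselski and Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
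\newblock The tilting-cotilting correspondence.
\newblock arXiv:1710.02230.

\bibitem{Sto14}
Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Derived equivalences induced by big cotilting modules.
\newblock {\em Adv. Math.}, 263:45--87, 2014.

\bibitem{TH15}
Xi Tang and Zhaoyong Huang.
\newblock Homological aspects of the dual Auslander transpose II.
\newblock arXiv:1511.08667.

\bibitem{Zak69}
Abraham Zaks.
\newblock Injective dimension of semi-primary rings.
\newblock {\em J. Algebra}, 13:73--86, 1969.

\end{thebibliography}

\end{document}
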